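\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\p{\partial}
\def\e{\epsilon}
\def\bar{\overline}
\def\cS{\mathcal S}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cG{\mathcal G}
\def\cC{\mathcal C}
\def\ex{\mathcal Q_{\rm out}}
\DeclareMathOperator{\WF}{WF}

\begin{document}
\title{An inverse problem for the wave equation with one measurement and an uncoded source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\it
Let $u$ solve $(\p_t^2-\Delta_g)u=f$ in $\R^n$ with zero initial data. The metric $g$ is unknown in a strictly convex non-trapping domain $M$, and $f$ is a distribution, possibly unknown, supported outside $\bar M$. We prove that one record of $u$ outside $M$ determines the scattering relation as soon as every geodesic through $M$ carries a singularity of $u$, at any time during the record and in either direction. The source needs no other structure. Only first arrival times are used, and they determine the boundary distance function with Lipschitz constant one. The record also determines the response to every other source modulo smooth functions. The proof rests on a geometric theorem, obtained by Lusternik--Schnirelmann theory: if two such metrics have different scattering relations, then some incoming vector has the same exit vector for both, but different travel times. Conjugate points are allowed. Neither convexity nor the non-trapping condition can be omitted.
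}

\section{Introduction}

We study the recovery of a smooth Riemannian metric $g$ on $\R^n$, $n\ge2$, from one solution of
\begin{equation}\label{wave}
(\p_t^2-\Delta_g)u=f\quad\text{in }\R\times\R^n,\qquad u=0\quad\text{for }t<0 .
\end{equation}
All metrics below are uniformly comparable to the Euclidean one. The metric is known in $\Omega=\R^n\setminus\bar M$, where $M$ is a bounded connected open set with smooth boundary. By a \emph{source} we mean any real distribution $f\in\mathcal E'((0,\infty)\times\Omega)$. We write $W_gf$ for the solution of (\ref{wave}), fix $0<T\le\infty$, and call
\[
L_gf=(W_gf)|_{(0,T)\times\Omega}
\]
the measurement. If $f$ is known, it suffices to record $u$ on $\p M$, because the rest of $L_gf$ is found by solving the exterior Dirichlet problem; see \cite[Section 4]{HLO1}.

Let $\p_-SM$ and $\p_+SM$ be the sets of unit vectors on $\p M$ that point strictly into and strictly out of $M$. We call $g$ \emph{admissible} if $\p M$ is strictly convex and $(\bar M,g)$ is non-trapping, that is, every geodesic leaves $\bar M$. The geodesic with initial vector $v\in\p_-SM$ then exits at a time $\tau_g(v)$ with a velocity $\sigma_g(v)\in\p_+SM$. As in \cite{HLO1}, the \emph{scattering relation} is the pair $\Sigma_g=(\sigma_g,\tau_g)$.

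The difficulty with a single measurement is that the rays are mixed. One sees singularities entering and leaving $M$, but not which belongs to which. Helin, Lassas and Oksanen \cite{HLO1} overcame this by labelling the rays. They fire a dense set of point sources at one instant, with weights $\lambda^{-\lambda^j}$ that can be read off from the amplitudes. In \cite{HLO2} they replaced this source by a known realization of white noise, and matched the rays by correlating over an infinite time interval. We show that for admissible metrics no labels are needed.

For $u=W_gf$ let
\[
\cS(u)=\{(t,x,\xi);\ t<T,\ |\xi|_g=1,\ (t,x;-1,\xi^\flat)\in\WF(u)\}.
\]
These are the singularities that pass the point $x$ in the direction $\xi$ at time $t$. The \emph{first arrival time} at $v\in\p_\pm SM$ is
\[
t_u(v)=\inf\{t;\ (t,v)\in\cS(u)\}\in[0,\infty].
\]

\begin{definition}\label{def:ill}
The wave $u$ \emph{illuminates} $(M,g)$ if for every $v\in\p_-SM$ at least one of the numbers $t_u(\sigma_g(v))$ and $t_u(-v)$ is finite.
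\end{definition}

Thus every geodesic through $M$ has to be traversed, in one of its two directions, by some singularity before time $T$. Nothing is assumed about the strength, the number or the timing of these singularities.

\begin{theorem}\label{thm:main}
Let $g_1$ and $g_2$ be admissible metrics that agree outside $M$, and let $f_1$ and $f_2$ be sources. Suppose that $W_{g_1}f_1$ illuminates $(M,g_1)$ and that
\[
L_{g_1}f_1-L_{g_2}f_2\in C^\infty((0,T)\times\Omega).
\]
Then
\begin{itemize}
\item[(i)] $\Sigma_{g_1}=\Sigma_{g_2}$;
\item[(ii)] $W_{g_1}h-W_{g_2}h\in C^\infty(\R\times\Omega)$ for every source $h$.
\end{itemize}
\end{theorem}

Examples are given in Section \ref{sec:sources}. One is $\sum_j a_j\delta(t-t_j)\delta_{x_j}$, where the points $x_j$ are dense on a surface around $M$, the nonzero summable weights $a_j$ and the bounded firing times $t_j$ are arbitrary, and none of these is known to the observer. Another is white noise acting for a short time. Part (ii) says that a single such record contains the singularities of all other measurements.

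The first arrival times also give a stability estimate that involves no a priori bound on the metrics. Let $d_g$ be the distance function of $(\bar M,g)$.

\begin{theorem}\label{thm:stab}
Let $g_1$ and $g_2$ be admissible metrics that agree outside $M$, let $u_j=W_{g_j}f_j$, and let $u_1$ illuminate $(M,g_1)$. Suppose that $|t_{u_1}-t_{u_2}|\le\e_\pm$ at all points of $\p_\pm SM$ where $t_{u_1}$ is finite. Then
\[
|d_{g_1}(x,y)-d_{g_2}(x,y)|\le\e_-+\e_+,\qquad x,y\in\p M .
\]
\end{theorem}

Both results follow from a geometric statement about the set of \emph{common rays}
\[
\cC=\{v\in\p_-SM;\ \sigma_{g_1}(v)=\sigma_{g_2}(v)\}.
\]

\begin{theorem}\label{thm:geo}
Let $g_1$ and $g_2$ be admissible metrics that agree outside $M$.
\begin{itemize}
\item[(a)] If $\delta\ge0$ and $\tau_{g_1}-\tau_{g_2}\le\delta$ on $\cC$, then $d_{g_1}-d_{g_2}\le\delta$ on $\p M\times\p M$.
\item[(b)] If $\Sigma_{g_1}\ne\Sigma_{g_2}$, then there is $v\in\cC$ with $\tau_{g_1}(v)\ne\tau_{g_2}(v)$.
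\end{itemize}
\end{theorem}

On a common ray there is nothing to match: for both metrics the travel time is the difference of the same two observed arrival times. Hence (b) forces the scattering relations to agree. If both metrics are simple, the ray in (b) is found at a nonzero extremum of $d_{g_1}-d_{g_2}$. In the presence of conjugate points the distance is not differentiable and does not see all geodesics. We then use a minimax argument for the difference of two length functionals. It is modelled on Viterbo's proof that a nontrivial compactly supported Hamiltonian diffeomorphism has a fixed point with nonzero action \cite{Vi}. His theorem does not apply directly, since we do not know that $\sigma_{g_2}^{-1}\circ\sigma_{g_1}$ is Hamiltonian isotopic to the identity. We work instead with broken geodesics \cite{Mi} and a flow with an exit set, as in \cite{Co}. Geodesic loops at the boundary produce false critical points, and we move their critical values out of the way by modifying the lengths of short paths.

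Known rigidity theorems turn Theorem \ref{thm:main} into uniqueness for the metric.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm:main}, there is a diffeomorphism $\Psi$ of $\bar M$ with $\Psi|_{\p M}={\rm Id}$ and $g_1=\Psi^*g_2$ in each of the following cases.
\begin{itemize}
\item[(i)] $n=2$.
\item[(ii)] $n\ge3$ and $g_1$ satisfies the convex foliation condition of \cite{SUV}, for example if it has no focal points.
\item[(iii)] Both metrics are simple and conformally Euclidean. In this case $g_1=g_2$.
\end{itemize}
\end{corollary}

In each case the scattering relation determines the metric. For (i) this is due to Pestov and Uhlmann \cite{PU} for simple surfaces, and to a recent preprint of Stefanov \cite{St} for all admissible ones. For (ii) see \cite{SUV}, and for (iii) see \cite{MR}. We do not solve the lens rigidity problem itself, so for other admissible metrics our conclusion stops at Theorem \ref{thm:main}. Also, \cite{HLO1} allows trapping and non-convex boundaries, and we do not. Remark \ref{rem:sharp} shows that this restriction is unavoidable for general sources.

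With all sources available the problem is overdetermined, and it is solved by the boundary control method \cite{BeK}. The results with one exterior source that we know of depend on a special choice of that source. Besides \cite{HLO1,HLO2}, these include \cite{HLOS}, where the metric is found from long-time correlations of white noise, and \cite{FK}, where a source is designed to recover a time-dependent potential. Results for a few plane waves are proved in \cite{RS,ORS}. The method of Carleman estimates \cite{BK,SU} uses one measurement, but it needs initial data that do not vanish in the unknown region.

\section{Sources and first arrival times}\label{sec:sources}

Let $\phi_s$ be the geodesic flow. By propagation of singularities \cite[Thm.\ 26.1.1]{Ho}, the set $\cS(u)$ is invariant under $(t,v)\mapsto(t+s,\phi_sv)$, as long as the time stays below $T$ and the ray avoids the support of the source.

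\begin{lemma}\label{lem:arr}
Let $g$ be admissible and $u=W_gf$. The function $t_u$ on $\p_\pm SM$ is determined by $g|_\Omega$ and $\WF(L_gf)$. If $v\in\p_-SM$ and $t_u(\sigma_g(v))<\infty$, then
\begin{equation}\label{arr}
\tau_g(v)=t_u(\sigma_g(v))-t_u(v).
\end{equation}
\end{lemma}

\begin{proof}
The source vanishes near $\bar M$. For $v\in\p_\pm SM$ and $t<T$ we therefore have $(t,v)\in\cS(u)$ if and only if $(t\pm s,\phi_{\pm s}v)\in\cS(u)$ for small $s>0$. The latter points lie over $\Omega$, which proves the first claim. Moreover, $(t,\sigma_g(v))\in\cS(u)$ if and only if $t<T$ and $(t-\tau_g(v),v)\in\cS(u)$. Taking infima gives (\ref{arr}).
\end{proof}

Next we describe a class of illuminating sources. Let $\Gamma\subset\Omega$ be a closed hypersurface such that every geodesic entering $M$ has met $\Gamma$ exactly once in its past, and transversally. A large sphere will do if $(\R^n,g)$ is non-trapping and Euclidean outside a compact set.

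\begin{lemma}\label{lem:layer}
Let $f=f_0\otimes\delta_\Gamma$, where $f_0\in\mathcal E'((0,\infty)\times\Gamma)$ is real. Suppose that for each $(x,\eta)\in T^*\Gamma$ with $|\eta|_g<1$ there is $t$ such that $(t,x;-1,\eta)\in\WF(f_0)$. Then $u=W_gf$ illuminates $(M,g)$ if $T$ exceeds the last time in the support of $f_0$ by more than the longest travel time from $\Gamma$ to the exit from $M$.
\end{lemma}

\begin{proof}
Take a geodesic entering $M$. Let $x$ be the point where it crosses $\Gamma$, let $\eta$ be its tangential momentum there, and choose $\omega=(t,x;-1,\eta)\in\WF(f_0)$. Let $r$ be the signed distance to $\Gamma$. As a function of $r$ with values in distributions, $u$ is smooth on each side of $r=0$ and continuous at $r=0$, and $\p_ru$ jumps by $-f_0$.

Near the hyperbolic point $\omega$ the wave operator factors microlocally as $(D_r-A_1)(D_r-A_2)$, where $A_j$ are tangential pseudodifferential operators and our ray belongs to the first factor; see \cite{Ta}. On each side $w=(D_r-A_2)u$ solves $(D_r-A_1)w=0$ microlocally. Hence the trace $w|_{r=\pm0}$ is smooth at $\omega$ if $u$ is smooth on the corresponding half of the ray. The two traces differ by $if_0$, so one of the halves is singular. The past half never meets the source, so it is the future half.
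\end{proof}

The hypothesis holds for $f_0=\sum_ja_j\delta(t-t_j)\delta_{x_j}$ when the points $x_j$ are distinct and dense in $\Gamma$, $a_j\ne0$, $\sum|a_j|<\infty$, and the $t_j$ lie in a compact subset of $(0,\infty)$. Indeed, let $p$ be an atom, localize $f_0$ near $p$, and test it against $\varphi((\cdot-p)/\e)$. Here $\varphi(0)=1$, and $\hat\varphi\in C_c^\infty$ is supported in a given open cone. As $\e\to0$ the result tends to the mass of the atom, whereas it would tend to zero if the Fourier transform decayed rapidly in that cone. Thus $\WF(f_0)$ contains all covectors over the atoms, and over their limit points. The hypothesis also holds almost surely for white noise on $(1,2)\times\Gamma$, which is nowhere microlocally smooth.

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:main} fails if either half of admissibility is dropped. Let $M=\{1<|x|<3\}\subset\R^2$ and $g_1=dr^2+a(r)^2d\vartheta^2$ in polar coordinates. Put $\Psi(r,\vartheta)=(r,\vartheta+\beta(r))$, where $\beta=\pi$ for $r\le1$ and $\beta=0$ for $r\ge3$. Then $g_2=\Psi^*g_1$ equals $g_1$ outside $M$. If $f$ is even in $x$, then so is $W_{g_1}f$, and $W_{g_2}f=\Psi^*W_{g_1}f$ equals $W_{g_1}f$ outside $M$. But the exit points of the radial geodesics differ by a half turn. With $T=\infty$, an even impulsive source having dense atoms on two circles near $\p M$ illuminates every geodesic that enters and leaves $M$. For $a(r)=r$ the domain is non-trapping. For $a(r)=\cosh(r-2)$ near $[1,3]$ its boundary is strictly convex.
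\end{remark}

\section{Pairs of broken geodesics}\label{sec:broken}

From now on $g_1$ and $g_2$ are admissible and agree outside $M$. We use the fact that a compact connected non-trapping manifold with strictly convex boundary is contractible; see \cite{Th} and \cite[Chapter 3]{PSU}. In particular $\p M$ is connected, since $H_1(\bar M,\p M;\Z_2)\cong H^{n-1}(\bar M;\Z_2)=0$.

In an exterior collar both metrics have the form $dr^2+h_r$ with $\p_rh_r>0$. Extend $h_r$ to all $r\ge0$, keeping this inequality. We obtain two complete metrics, still called $g_1$ and $g_2$, on the contractible manifold $X=\bar M\cup(\p M\times[0,\infty))$. Along a unit speed geodesic in the end,
\[
\ddot r=\tfrac12\,\p_rh_r(\dot x',\dot x')\ge c\,(1-\dot r^2),
\]
where $x'$ is the component on $\p M$ and $c>0$ locally uniformly. So geodesics that leave $\bar M$ do not return, and the distance $d_j$ of $(X,g_j)$ equals $d_{g_j}$ on $\bar M$.

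Fix $\rho>0$, and let $N=\{r=\rho\}$ and $B=N\times N$. A \emph{chord} is a nonconstant geodesic with both ends on $N$. It lies inside $N$ and meets $N$ transversally. Every inward unit vector on $N$ starts a chord, whose length depends continuously on the vector and tends to zero exactly when the vector becomes tangent to $N$. We write $v^\top$ for the component of $v$ tangent to $N$.

We now fix some constants. Let $\e<\rho$ be positive and smaller than the injectivity radii of both metrics on $N$. For $(x,y)\in B$ the conditions $d_1(x,y)<\e$ and $d_2(x,y)<\e$ are equivalent. When they hold, $x$ and $y$ are joined by exactly one geodesic of length less than $\e$. It is the same for both metrics, and we call it the \emph{short} geodesic. Choose $\kappa<1$, and then $\e'\in(0,\e)$, so that for both metrics the initial unit vector $v$ of a chord of length $l$ satisfies
\begin{equation}\label{kappa}
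|v^\top|\le\kappa\quad\text{if }l\ge\e,\qquad |v^\top|>\kappa\quad\text{if }l<\e'.
\end{equation}
Since $X$ is contractible, there is a smooth family of paths $c_{x,y}:[0,1]\to X$ from $x$ to $y$, $(x,y)\in B$, such that $c_{x,y}$ is the short geodesic whenever $d_1(x,y)\le\e'$. Let $b>\e^2$ exceed, for both metrics, the energies $\int_0^1|\dot c_{x,y}|^2dt$ and the squared lengths of all chords. Put $K=\sqrt b+1$.

Finally, choose a smooth function $\psi$ on $[0,\infty)$ such that $\psi'>0$ on $(0,\infty)$, $\psi'(l)=l$ near $0$, and
\begin{equation}\label{psi}
\psi(l)=l\quad\text{for }l\ge\e',\qquad \psi(l)<-K\quad\text{whenever }\psi'(l)<1 .
\end{equation}
For this it suffices to take $\psi'\ge1$ on $[\e'/2,\e']$, with a large integral over that interval. The function $E\mapsto\psi(\sqrt E)$ is smooth on $[0,\infty)$ and has positive derivative.

Take $m$ so large that $\sqrt{2b/m}$ is less than the injectivity radius of $g_j$ at all points within distance $\sqrt{2b}$ of $N$, for $j=1,2$. For $\alpha=(z_0,\dots,z_m)\in N\times X^{m-1}\times N$ set
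\[
E_j(\alpha)=m\sum_{i=1}^md_j(z_{i-1},z_i)^2,\qquad \pi(\alpha)=(z_0,z_m)\in B .
\]
As in \cite[\S16]{Mi}, $E_j$ is smooth on $\{E_j<2b\}$, and there its critical points on the fibres of $\pi$ are the unbroken $g_j$-geodesics of constant speed. All of these have $E_j<b$. Hence $\cP_j=\{E_j\le b\}$ is a compact manifold with boundary. The formula $\zeta(x,y)=(c_{x,y}(i/m))_{i=0}^m$ defines a smooth section of $\pi$ in the interior of both $\cP_1$ and $\cP_2$.

Our main object is the function
\[
F(\alpha,\beta)=\psi\big(\sqrt{E_1(\alpha)}\big)-\psi\big(\sqrt{E_2(\beta)}\big)
\]
on the compact set
\[
\cQ=\{(\alpha,\beta)\in\cP_1\times\cP_2;\ \pi(\alpha)=\pi(\beta)\}\subset B\times X^{m-1}\times X^{m-1}.
\]
We denote the projections by $p_j:\cQ\to\cP_j$.

\begin{lemma}\label{lem:crit}
Let $(\alpha,\beta)\in\cQ$ be a critical point of $F$ with $|F|\le K$. Then $\alpha$ is a $g_1$-geodesic and $\beta$ is a $g_2$-geodesic. Either $\alpha=\beta$ does not meet $M$ and $F=0$, or both enter $M$ at the same vector $v\in\cC$ and $F=\tau_{g_1}(v)-\tau_{g_2}(v)$.
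\end{lemma}

\begin{proof}
Varying the interior vertices shows that $\alpha$ and $\beta$ are geodesics. Let $l_1,l_2$ be their lengths, $v_1,v_2$ their initial unit vectors and $w_1,w_2$ their final ones. Varying the end points gives
\begin{equation}\label{ends}
\psi'(l_1)v_1^\top=\psi'(l_2)v_2^\top,\qquad \psi'(l_1)w_1^\top=\psi'(l_2)w_2^\top,
\end{equation}
where a constant geodesic contributes zero. By symmetry we may assume $l_1\le l_2$.

If $l_1\ge\e'$, both factors $\psi'$ equal one. The $v_j$ point inwards and the $w_j$ outwards, so $v_1=v_2$ and $w_1=w_2$. Thus the two chords coincide outside $M$, and $F=l_1-l_2$. This gives the claim. If $l_2<\e$, both are the short geodesic, and $F=0$.

The remaining case is $l_1<\e'$ and $l_2\ge\e$. Then $\psi'(l_1)<1$, trivially if $l_1=0$, and by (\ref{kappa}) and (\ref{ends}) otherwise. By (\ref{psi}), $F=\psi(l_1)-l_2<-K$, which is excluded.
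\end{proof}

\begin{lemma}\label{lem:section}
For $\alpha\in\cP_1$ and $\beta\in\cP_2$,
\[
F(\zeta(\pi\beta),\beta)<K,\qquad F(\alpha,\zeta(\pi\alpha))>-K .
\]
\end{lemma}

\begin{proof}
Let $\pi\beta=(x,y)$. We have $E_2(\beta)\ge d_2(x,y)^2$. If $d_2(x,y)\le\e'$, then $E_1(\zeta(x,y))=d_2(x,y)^2$, so $F\le0$. Otherwise $\psi(\sqrt{E_2(\beta)})>0$, so $F\le\sqrt b$. The second inequality is symmetric.
\end{proof}

Give $B\times X^{m-1}\times X^{m-1}$ a product metric, and write the gradient of $F$ as $(\nabla_BF,\nabla_1F,\nabla_2F)$. Define
\[
V=\big((b-E_1)(b-E_2)\nabla_BF,\ \nabla_1F,\ \nabla_2F\big).
\]
Since $\nabla_jE_j\ne0$ on $\{E_j=b\}$, we have $VE_1>0$ on $\{E_1=b\}$ and $VE_2<0$ on $\{E_2=b\}$. Also $VF>0$ at every noncritical point of $F$ in $\cQ$. Hence an orbit of $-V$ can leave $\cQ$ only through
\[
\ex=\{E_2=b\}=p_2^{-1}(\p\cP_2),
\]
and it does so transversally. The time at which it reaches $\ex$ is therefore a continuous function $\cQ\to[0,\infty]$. Stopping the orbits at this time gives a continuous semiflow $\Phi_s$, $s\ge0$, on $\cQ$. It fixes $\ex$ and does not increase $F$. For $\lambda\in\R$ let
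\[
A_\lambda=\{q\in\cQ;\ \Phi_s(q)\in\{F<\lambda\}\cup\ex\text{ for some }s\ge0\}.
\]

\begin{lemma}\label{lem:flow}
The set $A_\lambda$ is open, and both it and its complement are invariant under $\Phi_s$. A compact subset of $A_\lambda$ is mapped into $\{F<\lambda\}\cup\ex$ by $\Phi_s$ for all large $s$. If $[\lambda,\lambda')$ contains no critical value of $F$, then $A_\lambda=A_{\lambda'}$.
\end{lemma}

\begin{proof}
Invariance is clear. The points that satisfy $F(\Phi_sq)<\lambda$ or reach $\ex$ strictly before time $s$ form an open set. These sets increase with $s$, and their union is $A_\lambda$. This proves the claims on openness and on compact sets. The orbit of a point in $A_{\lambda'}\setminus A_\lambda$ never stops, and $F$ decreases along it to a limit in $[\lambda,\lambda')$. By compactness this limit is a critical value.
\end{proof}

We will apply the semiflow to the map
\[
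\iota:(\cP_2,\p\cP_2)\to(\cQ,\ex),\qquad \iota(\beta)=(\zeta(\pi\beta),\beta).
\]
It satisfies $p_2\circ\iota={\rm Id}$, and $\iota(\cP_2)\subset A_K$ by Lemma \ref{lem:section}.

\section{Determination of the boundary distances}

\begin{proof}[Proof of Theorem \ref{thm:geo}(a)]
Suppose that $\lambda=d_1(x,y)-d_2(x,y)>\delta$ for some $(x,y)\in B$. Then both distances are at least $\e$, and $\lambda<K$. Let $\beta_0$ be a $g_2$-minimizing geodesic from $x$ to $y$. It is an interior point of $\cP_2$, and
\begin{equation}\label{barrier}
F\ge\lambda\quad\text{on }p_2^{-1}(\beta_0).
\end{equation}
By Lemma \ref{lem:crit} there are no critical values in $(\delta,K]$. Hence $A_K=A_\lambda$, and for large $s$ the image of $\Phi_s\circ\iota$ lies in $\{F<\lambda\}\cup\ex$. By (\ref{barrier}), the map $p_2\circ\Phi_s\circ\iota:\cP_2\to\cP_2$ omits $\beta_0$. But this map is homotopic to the identity relative to $\p\cP_2$, so it has degree one modulo $2$ at every interior point. This is a contradiction.

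Thus $d_1-d_2\le\delta$ on $N\times N$. The hypothesis does not involve $\rho$, and the claim follows by letting $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $v\in\cC$, and let $w$ be the common exit vector. Then $-w$ is also in $\cC$, with the same two travel times and the exit vector $-v$. Reversing the ray if necessary, we may therefore assume that $t_{u_1}(w)<\infty$. Then $t_{u_2}(w)<\infty$ as well, and (\ref{arr}) applied to both waves gives
\begin{equation}\label{common}
|\tau_{g_1}(v)-\tau_{g_2}(v)|\le\e_-+\e_+,\qquad v\in\cC .
\end{equation}
Now apply Theorem \ref{thm:geo}(a), and apply it again with the metrics interchanged.
\end{proof}

\section{Determination of the scattering relation}

In this section homology and cohomology are singular, with coefficients in $\Z_2$.

\begin{lemma}\label{lem:G}
The set $\cG\subset\cP_1$ of $g_1$-geodesics, the constant ones included, is a closed connected submanifold of dimension $2n-2$.
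\end{lemma}

\begin{proof}
The first two vertices of a geodesic determine its initial velocity smoothly. Thus $\cG$ is an embedded copy of
\[
\{(x,\xi)\in TX;\ x\in N,\ \exp_x\xi\in N\}.
\]
This set is compact, because the lengths of chords are bounded. The map $\xi\mapsto\exp_x\xi$ is transversal to $N$ at each of its points, since chords are transversal to $N$ and $\exp_x$ is a local diffeomorphism at $\xi=0$. So the set is a hypersurface in the $(2n-1)$-dimensional manifold $TX|_N$. The chords are dense in it. They are parametrized by the inward unit vectors on $N$, which form a connected set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}(b)]
Suppose that $\tau_{g_1}=\tau_{g_2}$ on $\cC$ but $\Sigma_{g_1}\ne\Sigma_{g_2}$. Then some $v_0\in\p_-SM$ is not in $\cC$. By Lemma \ref{lem:crit}, zero is the only critical value in $[-K,K]$. Therefore
\begin{equation}\label{levels}
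A_0=A_{-K},\qquad A_K=A_\lambda\quad\text{for }0<\lambda\le K .
\end{equation}
Let $Z$ be the set of critical points with $F=0$.

\emph{Step 1: two classes with nonzero product.}
Let $\mu_0$ be the generator of $H^{2n-2}(B)$. Let $\theta_0\in H^{k}(\cP_2,\cP_2\setminus\zeta(B))$, $k=n(m-1)$, be the Thom class of the submanifold $\zeta(B)$. Then
\[
\langle\pi^*\mu_0\smile\theta_0,[\cP_2,\p\cP_2]\rangle=\langle\pi^*\mu_0,[\zeta(B)]\rangle=1 .
\]
Let $\mu\in H^{2n-2}(\cQ)$ and $\theta\in H^k(\cQ,\ex)$ be the pull-backs of $\mu_0$ and $\theta_0$. Since $p_2\circ\iota={\rm Id}$, and $\Phi_s$ is homotopic to the identity relative to $\ex$,
\begin{equation}\label{nonzero}
(\Phi_s\circ\iota)^*(\mu\smile\theta)\ne0\qquad\text{for all }s\ge0 .
\end{equation}

\emph{Step 2: $\theta$ vanishes on $(A_0,\ex)$.}
By (\ref{levels}) and Lemma \ref{lem:flow}, the semiflow carries any relative cycle of $(A_0,\ex)$ into $\{F<-K\}\cup\ex$. By Lemma \ref{lem:section} this set is disjoint from $p_2^{-1}(\zeta(B))$. Thus $\theta$ vanishes on every such cycle. As the coefficients form a field, its restriction to $(A_0,\ex)$ is zero.

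\emph{Step 3: $\mu$ vanishes near $Z$.}
Let $\alpha_0\in\cG$ be the chord that enters $M$ at $v_0$. Lemma \ref{lem:crit} gives $p_1(Z)\subset\cG\setminus\{\alpha_0\}$. By Lemma \ref{lem:G}, $\cG\setminus\{\alpha_0\}$ is a connected noncompact manifold of dimension $2n-2$, so its cohomology in degree $2n-2$ is zero. The same holds for an open tubular neighbourhood $O_1$ of it in $\cP_1$. Hence $\mu=p_1^*\pi^*\mu_0$ vanishes on the open neighbourhood $O=p_1^{-1}(O_1)$ of $Z$.

\emph{Step 4: for large $s$ the image of $\Phi_s\circ\iota$ lies in $Y=O\cup A_0$.}
Since $A_0$ is invariant, it suffices to consider the compact set $C=\iota(\cP_2)\setminus A_0$. By (\ref{levels}), $C\subset A_\lambda$ for every $\lambda>0$. The orbits starting in $C$ never reach $\ex$ and satisfy $F\ge0$. So $F\circ\Phi_s\to0$ uniformly on $C$, by Lemma \ref{lem:flow}. Let $q$ be a limit of points $\Phi_{s_i}(q_i)$ with $q_i\in C$ and $s_i\to\infty$. Then $F(q)=0$, and $q\notin A_0$ because $A_0$ is open. A noncritical point with $F=0$ belongs to $A_0$, so $q\in Z$. By compactness, $\Phi_s(C)\subset O$ for large $s$.

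\emph{Step 5: conclusion.}
By Steps 2 and 3, the restrictions of $\theta$ and $\mu$ to $Y$ come from $H^*(Y,A_0)$ and $H^*(Y,O)$, respectively. Both subsets are open, so the product comes from $H^*(Y,O\cup A_0)=0$. Thus $\mu\smile\theta$ vanishes on $(Y,\ex)$. In view of Step 4, this contradicts (\ref{nonzero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemma \ref{lem:arr} the two waves have the same first arrival times. Hence (\ref{common}) holds with $\e_\pm=0$, and Theorem \ref{thm:geo}(b) gives $\Sigma_{g_1}=\Sigma_{g_2}$.
\end{proof}

\section{Determination of the measurement map}

It remains to prove Theorem \ref{thm:main}(ii). Fix a source $h$. Let $M'$ be $\bar M$ together with an open collar $D=\{0<r<\rho\}$. We take $\rho$ so small that the level sets of $r$ are strictly convex and $f_1$, $f_2$ and $h$ vanish near $\R\times\bar{M'}$. Embed a neighbourhood of $\bar{M'}$ in a torus, and extend the metrics so that they still agree outside $M$. Let $\chi$ be a cutoff supported in that neighbourhood and equal to one near $\bar{M'}$. We identify vectors and covectors.

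Set $\Lambda_j=(-\Delta_{g_j})^{1/2}$ and $G_j(s)=e^{-is\Lambda_j}$. We recall from \cite[Section 29.1]{Ho} that $\Lambda_j$ is a classical pseudodifferential operator whose full symbol is determined locally by the metric. The operator $G_j(s)$ is a classical elliptic Fourier integral operator associated with the geodesic flow. Its full symbol at $z$ depends only on the metric near the geodesic segment from $z$ to $\phi_sz$.

Let $y$ solve the homogeneous wave equation for $g_j$ near $\bar{M'}$, and put $y^+=(\Lambda_j+i\p_t)(\chi y)$. Then $(\p_t+i\Lambda_j)y^+=0$ near $\bar{M'}$. For a unit vector $z=(x,\xi)$ over $M'$, we have $z\in\WF(y^+(t))$ exactly when $(t,x;-1,\xi)\in\WF(y)$.

Call $(s,z)$ a \emph{passage} if $s\ge0$, both $z$ and $\phi_sz$ lie over $D$, and the segment between them stays in $M'$. This is an open condition on $z$. By part (i) the two metrics have the same passages, with the same end points. For a passage, Duhamel's formula shows that
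\begin{equation}\label{duh}
y^+(t+s)-G_j(s)y^+(t)\quad\text{is smooth at }\phi_sz .
\end{equation}

\begin{lemma}\label{lem:smooth}
Under the hypotheses of Theorem \ref{thm:main}, the operator $R(s)=G_1(s)-G_2(s)$ is microlocally smoothing at $z$ for every passage $(s,z)$.
\end{lemma}

\begin{proof}
Near $z$, $R(s)$ is a classical Fourier integral operator associated with a canonical graph. Suppose that it is not smoothing there. Then there is a first homogeneous term of its symbol that does not vanish identically near $z$. So $R(s)$ is elliptic of some finite order on a nonempty open set of passages. The symbol vanishes for segments that miss $\bar M$, and the segments tangent to $\p M$ form a nowhere dense set. After changing $z$, we may therefore assume that $R(s)$ is elliptic at $z$ and that the segment crosses $M$.

The Schwartz kernels of $G_j(s)$ are symmetric, so $R(s)$ is also elliptic at $-\phi_sz$. Let $u_j=W_{g_j}f_j$. By Definition \ref{def:ill}, after reversing the segment if necessary, there is $t$ such that $z\in\WF(u_1^+(t))$ and this singularity leaves $M$ before time $T$. The propagators agree microlocally along the part of the segment that follows the exit. We may thus decrease $s$ until $t+s<T$, keeping a passage at which $R(s)$ is elliptic.

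The symbols of $\Lambda_1$ and $\Lambda_2$ agree over $D$, and $u_1-u_2$ is smooth there. Hence $u_1^+-u_2^+$ is smooth in $D$ at all times less than $T$. Subtracting the two identities (\ref{duh}) shows that $R(s)u_1^+(t)$ is smooth at $\phi_sz$. This contradicts ellipticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $y_j=W_{g_j}h$. The difference $y_1-y_2$ is real and solves the homogeneous wave equation in $\R\times\Omega$. If it is not smooth there, it is singular at some covector $(t,x;-1,\xi)$ with $x\in\Omega$ and $|\xi|_g=1$. Follow the corresponding ray backwards in time. The singularity persists while the ray is in $\Omega$. Each encounter with $\bar M$ is contained in a passage $(s,z)$. By (\ref{duh}) and Lemma \ref{lem:smooth},
\[
(y_1^+-y_2^+)(t'+s)-G_1(s)(y_1^+-y_2^+)(t')
\]
is smooth at $\phi_sz$ for every $t'$. So the singularity is present before the encounter as well. Between two encounters the ray has to cross the collar $D$, and hence only finitely many occur in a bounded time interval. It follows that $y_1-y_2$ is singular at a negative time, where it vanishes. This contradiction completes the proof of Theorem \ref{thm:main}.
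\end{proof}

\end{document}
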